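# A SHORT PROOF OF RADIAL SYMMETRY FOR SURFACES WITH DECREASING GAUSS CURVATURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Chanillo and Kiessling proved the radial symmetry of solutions of $\Delta u+Ke^{2u}=0$ on $\mathbb R^2$ for radially decreasing $K$, when $Ke^{2u}$ is integrable and $u^+$ is uniformly locally integrable. They required in addition a growth condition if $K$ is unbounded below, and a logarithmic moment condition if the integral curvature is critical. We give a short proof which needs neither extra condition, and which therefore also establishes their symmetry conjecture. It uses no pointwise asymptotics. Instead, we observe that $u$ differs from a radial function by at most an exponentially integrable function of the angle alone. The same observation gives their uniqueness and symmetry theorem for $K\le0$.

## I. INTRODUCTION

The metric $e^{2u}|dx|^2$ on $\mathbb R^2$ has Gauss curvature $K$ precisely when
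$$-\Delta u=Ke^{2u}.\tag{1.1}$$
Throughout we write $f=-\Delta u$, so that the integral curvature of the surface is $\mathcal K(u)=\int_{\mathbb R^2}f\,dx$. We ask whether $u$ must be radial when $K$ is radial and decreasing. The words "decreasing" and "increasing" are meant in the weak sense.

The usual tool is the method of moving planes [10]. Chen and Li applied it to constant $K$ in [6], and to positive $K$ and surfaces of finite area in [7]. Chanillo and Kiessling [4] treated bounded $K$ and sufficiently large $\mathcal K(u)$. Cheng and Lin [8] treated positive $K$ which do not decay too fast. The most general result known to us, and the work closest to ours, is the main symmetry theorem of Chanillo and Kiessling [5, Theorems 3.6 and 3.7], where $K$ may change sign and be unbounded below.

The difficulty lies at infinity. The proof in [5] first bounds $u$ from above, using a theorem of Brezis and Merle. It then splits the logarithmic potential into four regions to show that $u+\frac{\mathcal K(u)}{2\pi}\ln|x|$ converges. Finally it builds a comparison function from the solution of an inhomogeneous Euler equation whose right side depends on $u$.

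We dispense with all three steps by working with averages over circles. One elementary inequality for the logarithmic kernel shows that the average of $f^+$ over $|x|=r$ is $o(r^{-2})$, and this is enough to move the lines. Only Jensen's inequality, the strong maximum principle with Hopf's lemma, and textbook facts on harmonic and subharmonic functions are taken for granted.

The ingredients have precedents. The kernel inequality (3.5) is familiar from value distribution theory, cf. [9]. The use of Jensen's inequality to exponentiate a logarithmic potential of small mass is due to Brezis and Merle [2]. The differential inequality for circular means in section IV is an instance of Carleman's method [3]. Maximum principles on unbounded domains were used to reduce the asymptotic analysis in symmetry proofs by Naito [12] and by Ávila and Brock [1], in dimensions three and higher. Naito has also written on the planar problem [13]; we have not been able to consult that paper.

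Section II contains the statements, and sections III–V prove the symmetry theorem. Section VI deals with $K\le 0$. The existence theory in [5] is a separate matter, which we neither use nor revisit.

## II. SYMMETRY THEOREMS

As in [5], we consider solutions with
$$\int_{\mathbb R^2}|f|\,dx<\infty,\qquad \sup_{y\in\mathbb R^2}\int_{B_1(y)}u^+\,dx<\infty .\tag{2.1}$$

**Theorem 2.1:** *Let $K$ be continuous, radial and decreasing. Let $u\in C^2(\mathbb R^2)$ satisfy (1.1) and (2.1). Then there is a point $x^*$ such that*
$$u(x)\le u(y)\quad\text{whenever}\quad|x-x^*|\ge|y-x^*|.\tag{2.2}$$
*If $K$ is not constant, then $x^*=0$.*

For constant $K$ the problem is translation invariant, so the center can be anywhere.

To compare this with [5], put
$$\kappa_*(K)=\pi\inf\Big\{q>0:\int_{\mathbb R^2}|K|(1+|x|)^{-q}dx<\infty\Big\}.$$
Theorem 3.6 of [5] asserts (2.2) when $\mathcal K(u)>\kappa_*(K)$. Theorem 3.7 asserts it in the critical case $\mathcal K(u)=\kappa_*(K)$, provided that
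$$\int_{\mathbb R^2}(\ln|x|)^2|f|\,dx<\infty.\tag{2.3}$$
Both theorems restrict the growth of $K$ when it is unbounded below. Theorem 2.1 contains both (see also Remark 5.2), and it proves Conjecture 2.5 of [5].

There are solutions to which only Theorem 2.1 applies. With $s=e^3+|x|^2$ and $L=\ln s\geq3$, equation (1.1) holds for
$$u=\frac12\ln\frac Ls,\qquad K=\frac2{L^3}+\frac{2e^3}{s}\Big(\frac1L-\frac1{L^2}-\frac1{L^3}\Big).$$
The bracket is positive and decreasing for $L\ge3$, so $K$ is too. Since $-r\,\partial_ru=(1-e^3/s)(1-1/L)\to1$, we have $\mathcal K(u)=2\pi=\kappa_*(K)$. But $f\sim\frac12(r\ln r)^{-2}$, so (2.3) fails. Here $u+\ln|x|\to\infty$, so the limit used in [5] does not exist.

The remaining category of symmetry results in [5] is that of non-positive curvature.

**Theorem 2.2:** *Let $K\le0$ be locally bounded and not almost everywhere zero. For each value of $\mathcal K(u)$ there is at most one continuous distributional solution of (1.1) satisfying (2.1). If $K$ is radial, this solution is radial and increasing.*

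This is Theorem 2.2 of [5]. The word "decreasing" printed there should read "increasing", since $u$ is subharmonic.

## III. ASYMPTOTICS IN THE MEAN

We identify $\mathbb R^2$ with $\mathbb C$. The average of a function of the angle over $[0,2\pi]$ is written $\langle\,\cdot\,\rangle$. The average of a function on $\mathbb R^2$ over the circle $|x|=r$ is written $\langle\,\cdot\,\rangle_r$. Our first lemma does not involve $K$.

**Lemma 3.1:** *Let $u$ be continuous, let $f=-\Delta u$ be locally bounded, and assume (2.1). Define*
$$a(r)=u(0)-\frac1{2\pi}\int_{\mathbb R^2}\ln^+\!\Big(\frac r{|y|}\Big)f(y)\,dy .\tag{3.1}$$
*Then there is a function $A:[0,2\pi]\to[0,\infty]$ such that*
$$|u(re^{i\theta})-a(r)|\le A(\theta)\ \text{ for all }r>0\text{ and all }\theta,\qquad\langle e^{2A}\rangle<\infty.\tag{3.2}$$
*Moreover, as $r\to\infty$,*
$$\frac{a(r)}{\ln r}\to-\frac1{2\pi}\int_{\mathbb R^2}f\,dy,\qquad\langle u^4\rangle_r=O(\ln^4r).\tag{3.3}$$
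*If $f\equiv0$, then $u$ is constant.*

*Proof:* Let
$$v(x)=u(0)+\frac1{2\pi}\int_{\mathbb R^2}\ln\frac{|y|}{|x-y|}\,f(y)\,dy.$$
Since $f$ is integrable and locally bounded, $v$ is continuous and $-\Delta v=f$. We prove the estimates for $v$ and then show that $u=v$.

For $x=re^{i\theta}$ and $y=\rho e^{i\varphi}$ we have
$$v(x)-a(r)=\frac1{2\pi}\int_{\mathbb R^2}\ln\frac{\max(r,\rho)}{|x-y|}\,f(y)\,dy\tag{3.4}$$
and
$$|\sin(\theta-\varphi)|\le\frac{|x-y|}{\max(r,\rho)}\le2.\tag{3.5}$$
The lower bound holds because $|x-y|$ is at least the distance from either point to the line through the origin and the other point. Put
$$\ell(\theta)=\ln\frac2{|\sin\theta|},\qquad F(\varphi)=\int_0^\infty|f(\rho e^{i\varphi})|\,\rho\,d\rho .$$
Then (3.4) and (3.5) give
$$|v(re^{i\theta})-a(r)|\le A(\theta):=\langle\ell(\theta-\cdot)F\rangle.$$

As $F$ is integrable, we can choose $N$ with $\langle(F-N)^+\rangle\le\frac14$. Thus $F\le N+\frac14G$ for some $G\ge0$ with $\langle G\rangle=1$. Jensen's inequality for the probability density $G$ yields
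$$e^{2A(\theta)}\le e^{2N\langle\ell\rangle}\,\big\langle e^{\ell(\theta-\cdot)/2}\,G\big\rangle .$$
Since $e^{\ell/2}=\sqrt2\,|\sin\theta|^{-1/2}$ is integrable, averaging over $\theta$ gives $\langle e^{2A}\rangle<\infty$.

The limit in (3.3) follows by dominated convergence, because $\ln^+(r/|y|)/\ln r\le1+\ln^+(1/|y|)$ for $r\ge e$. Together with $\langle A^4\rangle<\infty$, it gives $\langle v^4\rangle_r=O(\ln^4r)$.

Finally, $h=u-v$ is harmonic and $h(0)=0$. By the mean value property, (2.1), and the bound on $v$,
$$\int_{B_R}|h|=2\int_{B_R}h^+\le2\int_{B_R}(u^++|v|)=O(R^2\ln R).$$
For $R\geq 2|x|$, the interior gradient estimate reads $|\nabla h(x)|\le CR^{-3}\int_{B_R}|h|$. Letting $R\to\infty$ shows that $h\equiv0$. In particular, $u\equiv u(0)$ if $f\equiv 0$. ∎

**Lemma 3.2:** *Under the hypotheses of Theorem 2.1, $r^2\langle f^+\rangle_r\to0$ as $r\to\infty$.*

*Proof:* If $K\le0$ somewhere, then $f^+$ has compact support. So assume $K>0$. Then $f>0$, and $a$ is decreasing by (3.1). Hence $g(r)=K(r)e^{2a(r)}$ is decreasing. By (3.2),
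$$g(r)\langle e^{-2A}\rangle\le\langle f\rangle_r\le g(r)\langle e^{2A}\rangle,$$
and both averages involving $A$ are finite and positive. The left inequality shows that $\int_0^\infty g(\rho)\rho\,d\rho<\infty$. Therefore
$$\tfrac38r^2g(r)\le\int_{r/2}^rg(\rho)\rho\,d\rho\to0,$$
and the right inequality gives the claim. ∎

## IV. THE MAXIMUM PRINCIPLE AT INFINITY

In this section and the next, $u$ and $K$ are as in Theorem 2.1. Using Lemma 3.2, we fix $R>0$ such that
$$r^2\langle f^+\rangle_r\le\tfrac1{160}\qquad\text{for }r\ge R.\tag{4.1}$$

For a unit vector $\nu$ and $\lambda\ge0$, let
$$T_\lambda=\{x\cdot\nu=\lambda\},\qquad\Sigma_\lambda=\{x\cdot\nu>\lambda\}.$$
Let $x^\lambda$ be the mirror image of $x$ in $T_\lambda$, and put
$$u_\lambda(x)=u(x^\lambda),\qquad w_\lambda=u-u_\lambda .$$
For $x\in\Sigma_\lambda$ we have $|x^\lambda|\le|x|$, so $K(x^\lambda)\ge K(x)$. Hence, whatever the sign of $K$,
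$$-\Delta w_\lambda\le K\,(e^{2u}-e^{2u_\lambda})=f\,(1-e^{-2w_\lambda})\qquad\text{in }\Sigma_\lambda.\tag{4.2}$$

**Lemma 4.1:** *Let $\lambda\geq0$. If $w_\lambda\le0$ in $\Sigma_\lambda\cap\overline B_R$, then $w_\lambda\le0$ in all of $\Sigma_\lambda$.*

*Proof:* Let $p=w_\lambda^+$ in $\Sigma_\lambda$ and $p=0$ elsewhere. Since $w_\lambda$ is $C^2$ and vanishes on $T_\lambda$, we have $p^2\in C^1(\mathbb R^2)$ and $p^4\in C^2(\mathbb R^2)$. Where $p>0$, (4.2) gives $\Delta p\ge-2f^+p$. It follows that
$$\Delta(p^4)\ge3|\nabla(p^2)|^2-8f^+p^4\qquad\text{in }\mathbb R^2,\tag{4.3}$$
both sides being zero where $p=0$.

Let $M(r)$ be the maximum of $p^4$ on the circle $|x|=r$. On this circle $p^2$ takes the value $\sqrt{M(r)}$, and it vanishes at $-r\nu$. So $2\sqrt{M(r)}\le\int_0^{2\pi}|\partial_\theta(p^2)|\,d\theta$, and the Cauchy–Schwarz inequality gives
$$M(r)\le\pi^2r^2\big\langle|\nabla(p^2)|^2\big\rangle_r.\tag{4.4}$$

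Now put $m(t)=\langle p^4\rangle_r$, where $r=e^t$. For $t\ge\ln R$, we combine (4.3), (4.4) and (4.1), and use $\pi^2<10$, to get
$$m''(t)=r^2\langle\Delta(p^4)\rangle_r\ge\Big(\frac3{\pi^2}-\frac1{20}\Big)M(r)\ge\frac14m(t).\tag{4.5}$$
By hypothesis, $m(\ln R)=0$. Also $m(t)=O(t^4)$, because $p\le|u|+|u_\lambda|$ and Lemma 3.1 applies to both $u$ and $u_\lambda$.

Thus for $\varepsilon>0$ the function $m(t)-\varepsilon e^{t/2}$ is negative at $t=\ln R$ and for all large $t$. It has no positive maximum in between, since by (4.5) its second derivative would be positive there. So $m\le\varepsilon e^{t/2}$ on $[\ln R,\infty)$. Letting $\varepsilon\to0$ gives $p\equiv0$. ∎

## V. PROOF OF SYMMETRY THEOREM 2.1

For $\lambda\ge R$ the hypothesis of Lemma 4.1 is vacuous, so $w_\lambda\le0$ in $\Sigma_\lambda$. By continuity, there is therefore a least number $\lambda(\nu)\ge0$ such that
$$w_\lambda\le0\ \text{ in }\Sigma_\lambda\qquad\text{for all }\lambda\ge\lambda(\nu).$$

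**Lemma 5.1:** *If $\lambda(\nu)>0$, then $u$ is symmetric about $T_{\lambda(\nu)}$.*

*Proof:* Write $\mu=\lambda(\nu)$, and suppose that $w_\mu\not\equiv0$. By (4.2), $\Delta w_\mu+cw_\mu\ge0$ in $\Sigma_\mu$, with $c$ continuous on $\mathbb R^2$. Since $w_\mu\le0$, we may replace $c$ by $\min(c,0)$. The strong maximum principle and Hopf's lemma [11, section 3.2] then give $w_\mu<0$ in $\Sigma_\mu$ and $\partial_\nu w_\mu<0$ on $T_\mu$.

Consider the continuous function
$$Q(\lambda,s,t)=\int_{-1}^1\partial_\nu u\big((\lambda+\sigma s)\nu+t\nu^\perp\big)\,d\sigma .$$
It equals $s^{-1}w_\lambda((\lambda+s)\nu+t\nu^\perp)$ for $s>0$, and $\partial_\nu w_\lambda(\lambda\nu+t\nu^\perp)$ for $s=0$. Hence $Q(\mu,\cdot,\cdot)<0$ on the compact rectangle $[0,R]\times[-R,R]$, and the same is true of $Q(\lambda,\cdot,\cdot)$ for all $\lambda>0$ near $\mu$.

For these $\lambda$ we have $w_\lambda\le0$ in $\Sigma_\lambda\cap\overline B_R$, and so in $\Sigma_\lambda$ by Lemma 4.1. This contradicts the minimality of $\mu$. ∎

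*Proof of Theorem 2.1:* It suffices to show that $\lambda(\nu)=0$ for every $\nu$, after a translation if $K$ is constant. Indeed, given $x\ne y$ with $|x|\ge|y|$, take
$$\nu=\frac{x-y}{|x-y|},\qquad\lambda=\frac{|x|^2-|y|^2}{2|x-y|}\ge0.$$
Then $x\in\Sigma_\lambda$ and $x^\lambda=y$, so $\lambda(\nu)=0$ gives $u(x)\le u(y)$.

Let $K$ be non-constant, and suppose that $\lambda(\nu)>0$ for some $\nu$. By Lemma 5.1, $K=-e^{-2u}\Delta u$ is symmetric about $T_{\lambda(\nu)}$. It is also symmetric about the parallel line $T_0$, so it is periodic in the direction $\nu$. A periodic, radially decreasing function is constant, a contradiction.

Now let $K$ be constant. If $K=0$, then $u$ is constant by Lemma 3.1, so assume $K\ne0$. For each $\nu$, the function $u$ has an axis of symmetry perpendicular to $\nu$. This follows from Lemma 5.1 if $\lambda(\nu)$ or $\lambda(-\nu)$ is positive; if both vanish, $T_0$ is such an axis. Move the origin to the intersection of two perpendicular axes, so that $u(-x)=u(x)$, and define $R$ and $\lambda(\nu)$ anew. If now $\lambda(\nu)>0$ for some $\nu$, then $u$ is symmetric about both lines $x\cdot\nu=\pm\lambda(\nu)$, hence periodic. This contradicts $0<\int|f|<\infty$. ∎

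**Remark 5.2:** In the critical case, [5, Theorem 3.7] asserts $x^*=0$ for every $K\not\equiv0$. This also follows, because a nonzero constant $K$ has no critical solution. Indeed, such a solution would have $\mathcal K(u)=\kappa_*(K)=2\pi$, so $K>0$. In polar coordinates about $x^*$ we would get $-r\,\partial_r u=\frac1{2\pi}\int_{B_r}f\le1$. Then $f\ge cr^{-2}$ for $r\ge1$ and some $c>0$, contrary to (2.1).

## VI. PROOF OF UNIQUENESS THEOREM 2.2

Let $u_1,u_2$ be two solutions with the same integral curvature, and let $d=|u_1-u_2|$. Where $d>0$,
$$\Delta d=|K|\,|e^{2u_1}-e^{2u_2}|\ge0.$$
At its zeros, $d$ trivially has the sub-mean value property. So $d$ is subharmonic on $\mathbb R^2$, and $\langle d\rangle_r$ is a convex increasing function of $\ln r$.

By (3.2) and (3.3), $\langle d\rangle_r=o(\ln r)$. Hence $\langle d\rangle_r$ is constant, equal to $d(0)$. For every $x$ it follows that
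$$d(x)\le\lim_{\rho\to\infty}\frac1{\pi\rho^2}\int_{B_{\rho+|x|}}d=d(0).$$
By the maximum principle $d$ is constant, and therefore so is $u_1-u_2$. Since $K$ is not almost everywhere zero, (1.1) forces $u_1=u_2$.

If $K$ is radial, every rotation of a solution $u$ is a solution with the same integral curvature, so $u$ is radial. Being subharmonic, it is increasing. ∎
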